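\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}

\title{Chains of arcs and exchangeable open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that any two open book decompositions of a closed oriented 3-manifold can be isotoped so that the binding of each is a closed braid with respect to the other.
In particular, every open book of the 3-sphere is braided and every fibered link is the closure of a P-fibered braid. This settles a question that goes back to work of Rudolph and of Montesinos and Morton.
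We also show that the two closed braids can be chosen to be quasi-right-veering exactly when the corresponding monodromies are right-veering.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every link in a 3-manifold can be braided about the binding of any open book. Hence, given two open books of one manifold, either binding can be braided about the other. The difficulty is to do both at once, because the moves that braid one binding unbraid the other.

Two open books are called \emph{exchangeable} if the binding of each is a closed braid with respect to the other. An open book of $S^3$ is called \emph{braided} if it is exchangeable with an open book whose pages are disks. In other words, its binding has a braid axis that is positively transverse to all the fiber surfaces.

Morton \cite{mo} studied the case in which both bindings are unknots. For general fibered links, related notions were introduced by Rudolph \cite{ru} in terms of braided surfaces, by Montesinos and Morton \cite{mm} in terms of branched covers, and by Morton and Rampichini \cite{mr}. Bode \cite{b2}, extending a theorem of Rampichini \cite{ra}, proved that four such notions agree (see Theorem~\ref{theorem:bode}). This leaves the following.

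\begin{question}[see \cite{b2,bh}]\label{question}
Is every open book of $S^3$ braided?
\end{question}

The answer is known to be yes for closures of homogeneous braids \cite{b1} and for fibered links of braid index at most three \cite{b2}. The strongest result we know of is due to Bode and Hsueh \cite{bh}. It covers links whose fiber surface comes from Seifert's algorithm, together with certain connected sums and cables.

Our main result answers the question, and it needs neither the 3-sphere nor disk pages.\\

\noindent
{\bf Theorem~\ref{theorem:main}.}
{\em Let $\cB_1$ and $\cB_2$ be open books of a closed, connected, oriented 3-manifold. Then $\cB_2$ is isotopic to an open book that is exchangeable with $\cB_1$.}\\

\noindent
{\bf Corollary~\ref{cor:sphere}.}
{\em Every open book of $S^3$ is braided. In particular, every fibered link in $S^3$ is the closure of a P-fibered braid.}\\

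The method has a parallel in the work of Ito and Kawamuro \cite{ik} on non-loose links. They place a sequence of arcs on successive pages and obtain a closed braid that bounds a transverse overtwisted disk. They keep this disk away from a given link by recording the link as marked points that the arcs may not cross. Similar devices appear here for two open books at the same time.

\begin{center}
\begin{tabular}{|c|c|} \hline
in \cite{ik} & in this paper \\ \hline
arcs on successive pages & arcs of each binding on the pages of the other open book \\
a page with marked points & a Heegaard surface with marked disks \\
one closed braid & two closed braids that form a single link \\ \hline
\end{tabular}
\end{center}

In Section~\ref{sec:flat} we put both bindings on one Heegaard surface. Away from a few marked disks, this surface consists of pieces of pages of either open book. Each binding then cuts the other into arcs that lie on its pages. There is a natural way to push such arcs into a closed braid, and the two push-offs give the same link, because both make every crossing positive.

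Some ingredients have precedents. Passing from arcs on pages to a closed braid is familiar from arc presentations \cite{cr}. The idea of doing this for two open books at once is due to Bode and Hsueh \cite{bh}, who introduce \emph{mutual arc presentations} in $S^3$ and prove that a fibered link admitting one is braided. Section~\ref{sec:chains} is a self-contained variant of that step. The handles in Proposition~\ref{prop:stabilization} resemble the flat bands of \cite{fhk}. What is new is the existence of the required position for every pair of open books.

Our construction can also be made to avoid the sequences of arcs used in \cite{ik}. This gives the following refinement.\\

\noindent
{\bf Theorem~\ref{theorem:veering}.}
{\em In Theorem~\ref{theorem:main} one can arrange the following for $\{i,j\}=\{1,2\}$. The binding of $\cB_j$ is a quasi-right-veering closed braid with respect to $\cB_i$ if and only if the monodromy of $\cB_i$ is right-veering.}\\

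One motivation for Question~\ref{question} is the conjecture of Benedetti and Shiota \cite{bs} that every fibered link is real algebraic. We do not prove that conjecture. We obtain the weaker statement that every fibered link is the quotient of a real algebraic link by a rotation of order two (Corollary~\ref{cor:algebraic}).

\section{Closed braids from chains of arcs}\label{sec:chains}

Throughout the paper $M$ is a closed, connected, oriented 3-manifold. Links and surfaces are tame, and isotopies are ambient.

\subsection{Exchangeable open books}

An \emph{open book} $\cB=(B,\theta)$ of $M$ consists of a non-empty link $B$, called the \emph{binding}, and a fibration $\theta:M\setminus B\to\R/\Z$ such that $2\pi\theta$ is the meridional angle in a tubular neighborhood of $B$. The \emph{pages} are the surfaces $S_t=\theta^{-1}(t)\cup B$. We orient the pages so that $\theta$ increases along their positive normals, and we orient $B$ as their boundary.

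With these conventions every point of $B$ has an arbitrarily small \emph{standard chart}. This is an orientation-preserving identification of a neighborhood with $\R^3$ under which
\begin{equation}\label{eq:chart}
B \mbox{ is the $z$-axis oriented upward}, \qquad 2\pi\theta=\arg(x+iy).
\end{equation}
A \emph{closed braid} with respect to $\cB$ is a smooth oriented link in $M\setminus B$ that is positively transverse to the pages.

\begin{definition}[Exchangeable]
Open books $(B_1,\theta_1)$ and $(B_2,\theta_2)$ of $M$ are \emph{exchangeable} if $B_2$ is a closed braid with respect to $(B_1,\theta_1)$ and $B_1$ is a closed braid with respect to $(B_2,\theta_2)$.
\end{definition}

When $M=S^3$ and $B_2$ is an unknot, this is called \emph{generalised exchangeability} in \cite{b2}. The two conditions can be checked one at a time, on different representatives of one link type.

\begin{lemma}\label{lemma:criterion}
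Let $\cB_1$ and $\cB_2$ be open books with bindings $B_1$ and $B_2$. Let $C_2$ be a closed braid with respect to $\cB_1$, and let $C_1$ be a closed braid with respect to $\cB_2$. Suppose that one isotopy of $M$ takes $C_1$ to $B_1$ and $B_2$ to $C_2$, as oriented links. Then there is a diffeomorphism $h$, smoothly isotopic to the identity, with $h(C_1)=B_1$ and $h(B_2)=C_2$. The open books $\cB_1$ and $h(\cB_2)$ are exchangeable.
\end{lemma}

\begin{proof}
Isotopic smooth links in a 3-manifold are smoothly isotopic, so $h$ exists. The binding of $h(\cB_2)$ is $C_2$, which is a closed braid with respect to $\cB_1$. The link $B_1=h(C_1)$ is a closed braid with respect to $h(\cB_2)$.
\end{proof}

We will use surfaces with creases, and isotopies that need not be smooth. An open book moved by such an isotopy is understood to carry its smooth structure along. By Lemma~\ref{lemma:criterion} the final conclusion is nevertheless a smooth one.

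\subsection{The positive push-off}

\begin{definition}[Chain of arcs]
An oriented link $L\subset M$ is a \emph{chain of arcs} with respect to $(B,\theta)$ if the following hold.
\begin{itemize}
\item The set $L\cap B$ is finite and meets every component of $L$. Its points are called \emph{vertices}.
\item Every component of $L\setminus B$ lies on a page.
\item At every vertex the incoming arc and the outgoing arc lie on different pages.
\end{itemize}
\end{definition}

Several arcs may lie on the same page. After a small isotopy preserving each page, we may assume that the arcs are smooth, and that in a standard chart centered at each vertex the link $L$ consists of two rays in the plane $z=0$.

\begin{definition}[Positive push-off]
At a vertex let the incoming ray lie on $S_t$ and the outgoing ray on $S_{t'}$, where $t<t'<t+1$. Choose a small $\rho>0$. Delete the part of $L$ within distance $\rho$ of the vertex and insert the circular arc
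\[ (\rho\cos 2\pi s,\ \rho\sin 2\pi s,\ 0), \qquad t\leq s\leq t'. \]
Doing this at every vertex gives an oriented link $L^+\subset M\setminus B$, the \emph{positive push-off} of $L$.
\end{definition}

\begin{lemma}\label{lemma:braid}
An arbitrarily small isotopy of $M\setminus B$ takes $L^+$ to a closed braid.
\end{lemma}

\begin{proof}
Let $\gamma:\R/\Z\to M\setminus B$ be a piecewise regular parametrization of a component of $L^+$, and let $\tau:\R\to\R$ be a lift of $\theta\circ\gamma$. The function $\tau$ is constant along the arcs in the pages and increasing along the circular arcs. There is at least one circular arc, so $\tau(u+1)=\tau(u)+d$ with $d\geq1$.

Let $\psi_s$ be the flow of a vector field on which $d\theta$ takes the value $1$. The function $u\mapsto d\cdot u-\tau(u)$ is periodic, so
\[ \gamma_\varepsilon(u)=\psi_{\varepsilon(d\cdot u-\tau(u))}(\gamma(u)) \]
is a closed curve. For small $\varepsilon$ this is a $C^1$-small change of each smooth piece of $L^+$, hence an isotopy. A lift of $\theta\circ\gamma_\varepsilon$ is $(1-\varepsilon)\tau(u)+\varepsilon d\cdot u$, whose derivative is at least $\varepsilon d>0$. Rounding the corners gives a closed braid.
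\end{proof}

\subsection{The positive resolution}

Let $K$ and $K'$ be oriented curves on a surface $\Sigma\subset M$ that cross transversely at a point $v$. Near $v$ the surface has two sides. We can separate the curves by lifting a short subarc of one of them to one side. Lifting $K$ to one side is isotopic, by an isotopy supported near $v$, to lifting $K'$ to the other side.

Thus there are two resolutions at $v$. One is a positive crossing and the other is a negative crossing. The sign depends on the orientations of $M$, $K$ and $K'$. It depends neither on the order of the two curves nor on the side from which $\Sigma$ is viewed.

\begin{definition}[Positive resolution]
Let $K$ and $K'$ be closed oriented 1-manifolds in $\Sigma$ that cross transversely. The \emph{positive resolution} of $K\cup K'$ is the link in $M$ obtained by making each point of $K\cap K'$ a positive crossing.
\end{definition}

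\begin{lemma}\label{lemma:sign}
Let $v$ be a vertex of a chain of arcs $L$. Suppose that, near $v$, the surface $\Sigma$ is the union of the two pages that contain the arcs of $L$ at $v$. Then, near $v$, the link $B\cup L^+$ is the positive resolution of $B\cup L$.
\end{lemma}

\begin{proof}
Take a standard chart (\ref{eq:chart}) centered at $v$. Change the angular coordinate by an orientation-preserving homeomorphism of the circle so that the incoming page has angle $0$ and the outgoing page has angle $\pi$. Then $\Sigma$ is the plane $y=0$. The binding has direction $e_z$, and $L$ runs along the $x$-axis in the direction $-e_x$.

The circular arc lies in the half-space $y\geq0$, so $L^+$ is the lift of $L$ to the side $y>0$. Seen from this side, $L^+$ is the over-strand and $B$ is the under-strand. The sign of the crossing is therefore
\[ \bigl((-e_x)\times e_z\bigr)\cdot e_y=+1. \qedhere \]
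\end{proof}

\section{Flat Heegaard surfaces}\label{sec:flat}

In this section we introduce Heegaard surfaces on which every suitably placed curve is a chain of arcs. We show that they can be stabilized, and that two of them can be put in general position.

\subsection{Definition of flat Heegaard surfaces}

For an open book $\cB=(B,\theta)$ put
\[ \Sigma(\cB)=S_0\cup S_{1/2}. \]
This is a Heegaard surface of $M$, since each of its sides is a thickened page.

\begin{definition}[Flat Heegaard surface]\label{def:flat}
Let $\Sigma$ be a Heegaard surface of $M$ that contains $B$. Let $\Delta\subset\Sigma$ be a union of finitely many disjoint closed disks, called the \emph{marked disks}. We say that $(\Sigma,\Delta)$ is \emph{flat} with respect to $\cB$ if the following hold.
\begin{enumerate}
\item[(F1)] Every point of $\Sigma\setminus(B\cup\Delta)$ has a neighborhood in $\Sigma$ that lies on a page.
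\item[(F2)] Near every point of $B\setminus\Delta$ the surface $\Sigma$ is the union of two different pages.
\item[(F3)] No component of $B$ is contained in $\Delta$.
\end{enumerate}
\end{definition}

For example, $(\Sigma(\cB),\emptyset)$ is flat. Flatness is preserved when the marked disks are slightly enlarged.

\begin{lemma}\label{lemma:flat}
Let $(\Sigma,\Delta)$ be flat with respect to $\cB$. Let $L\subset\Sigma\setminus\Delta$ be a closed oriented 1-manifold that crosses $B$ transversely, and suppose that every component of $L$ meets $B$. Then $L$ is a chain of arcs, and $B\cup L^+$ is the positive resolution of $B\cup L\subset\Sigma$.
\end{lemma}

\begin{proof}
By (F1), $\theta$ is locally constant on $L\setminus B$. By (F2) and transversality, $L$ passes from one page to a different page at each vertex. Now apply Lemma~\ref{lemma:sign} at each vertex.
\end{proof}

\subsection{Stabilization}

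The following notion is needed only for Section~\ref{sec:veering}. For Theorem~\ref{theorem:main} one may take $Z=\emptyset$ throughout.

\begin{definition}
A compact set $Z\subset M$ is \emph{thin} with respect to $\cB$ if $Z\cap\Sigma(\cB)$ is a finite forest that meets $B$ in finitely many points. Isolated points are allowed as components of the forest.
\end{definition}

\begin{proposition}\label{prop:stabilization}
Let $Z$ be thin with respect to $\cB$ and let $k\geq0$. There is a flat Heegaard surface $(\Sigma,\Delta)$ such that $\Sigma$ is a $k$-fold stabilization of $\Sigma(\cB)$ and $Z\cap\Sigma\subset\Delta$.
\end{proposition}

\begin{proof}
Choose $k$ standard charts whose closures are disjoint from each other and from $Z$. We stabilize once in each chart.

In such a chart $\Sigma(\cB)$ is the plane $y=0$, and the handlebody $H=\bigcup_{0\leq t\leq1/2}S_t$ is the half-space $y\geq0$. In the $(y,z)$-plane consider the U-shaped disk
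\[ U=\bigl([-2,0]\times[0,3]\bigr)\setminus\bigl((-1,0]\times(1,2)\bigr). \]
Its boundary consists of the two segments $\{0\}\times[0,1]$ and $\{0\}\times[2,3]$, and of two further arcs $a$ and $a'$. Let
\[ Q=\{(x,y,z) \mid 0\leq x\leq1,\ (y,z)\in U\}=[0,1]\times U. \]
Then $Q$ is a 1-handle attached to $H$ along two squares. The square $\{\frac12\}\times[-1,0]\times[1,2]$ is a disk in the exterior of $H\cup Q$ whose boundary runs over this handle once. Hence $\partial(H\cup Q)$ is a stabilization of $\partial H$.

The new surface is obtained from the old one by removing the interiors of the two attaching squares and adding an annulus. This annulus is the union of the strip $\{0\}\times U$ and the closed disk
\[ E=\bigl(\{1\}\times U\bigr)\cup\bigl([0,1]\times(a\cup a')\bigr). \]
We take $E$ as a marked disk.

The strip $\{0\}\times U$ lies on the page $S_{3/4}=\{x=0,\ y\leq0\}$, so (F1) holds. The new surface contains the $z$-axis, which meets $E$ in the four points $z=0,1,2,3$. Near a point of the axis with $z\in(0,1)\cup(2,3)$ the new surface is $S_{1/2}\cup S_{3/4}$. Near the other points of the axis outside $E$ it is $S_0\cup S_{1/2}$. This gives (F2) and (F3).

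Let $\Sigma$ be the result of the $k$ stabilizations. Then $Z\cap\Sigma=Z\cap\Sigma(\cB)$. A small regular neighborhood of this forest is a union of disjoint disks that miss the charts. We add these disks to the marked disks. Condition (F3) persists because the forest meets $B$ in a finite set.
\end{proof}

\subsection{Separating the marked disks}

An isotopy of a Heegaard surface $\Sigma$ extends to an isotopy of $M$ that preserves $\Sigma$. If we apply it to an open book and to its marked disks, then flatness is preserved. When one surface is flat for two open books, we can move the two open books independently in this way.

\begin{proposition}\label{prop:position}
Suppose that $(\Sigma,\Delta_i)$ is flat with respect to $\cB_i=(B_i,\theta_i)$ for $i=1,2$. After slightly enlarging the marked disks, and moving each pair $(\cB_i,\Delta_i)$ by an isotopy that preserves $\Sigma$, we have the following.
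\begin{enumerate}
\item $B_1\cap\Delta_2=\emptyset$ and $B_2\cap\Delta_1=\emptyset$.
\item $B_1$ and $B_2$ cross transversely in $\Sigma$, and every component of either one meets the other.
\end{enumerate}
\end{proposition}

\begin{proof}
We shrink the marked disks almost to points. This drags the bindings along, so we first record where the bindings can go.

Enlarge the disks of $\Delta_i$ slightly so that their boundaries are transverse to $B_i$. For each disk $E$ of $\Delta_i$ choose a slightly larger disk $E'$, keeping these larger disks disjoint for fixed $i$. Identify $E'$ with the unit disk so that $E$ is the concentric disk of radius $\frac12$ and $B_i\cap(E'\setminus E)$ consists of radial segments. Let $G_i\subset\Sigma$ be the finite graph made of $B_i\setminus\Delta_i$, the centers of these disks, and the radii that contain the radial segments.

Move the objects with index $2$ by a small isotopy so that no center for $\Delta_1$ lies on $G_2$ and no center for $\Delta_2$ lies on $G_1$. Let $\Delta_i^\varepsilon$ be the union of the disks of radius $\varepsilon$ about the centers for $\Delta_i$. For small $\varepsilon$ we have
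\begin{equation}\label{eq:disjoint}
\Delta_1^\varepsilon\cap(G_2\cup\Delta_2^\varepsilon)=\emptyset, \qquad \Delta_2^\varepsilon\cap(G_1\cup\Delta_1^\varepsilon)=\emptyset.
\end{equation}
Move $(\cB_i,\Delta_i)$ by an isotopy which, on $\Sigma$, is supported in the disks $E'$, preserves each radius, and takes $\Delta_i$ to $\Delta_i^\varepsilon$. Afterwards $\Delta_i=\Delta_i^\varepsilon$ and $B_i\subset G_i\cup\Delta_i^\varepsilon$. Thus (\ref{eq:disjoint}) gives (1).

The surface $\Sigma^\circ=\Sigma\setminus(\Delta_1\cup\Delta_2)$ is connected, because the marked disks are now pairwise disjoint. By (1) and (F3), every component of $B_1$ and of $B_2$ meets $\Sigma^\circ$. Hence finger moves of $B_1$ supported in $\Sigma^\circ$ make every component of either binding cross the other binding. By (1) all points of $B_1\cap B_2$ lie in $\Sigma^\circ$, so a small perturbation supported there makes all crossings transverse. These isotopies preserve (1), and they give (2).
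\end{proof}

\section{Exchangeability of two open books}\label{sec:main}

We use the theorem of Reidemeister and Singer \cite{re,si}: any two Heegaard surfaces of $M$ become isotopic after each is stabilized finitely many times. Recall also that the $k$-fold stabilization of a Heegaard surface is unique up to isotopy.

\begin{theorem}\label{theorem:main}
Let $\cB_1$ and $\cB_2$ be open books of a closed, connected, oriented 3-manifold. Then $\cB_2$ is isotopic to an open book that is exchangeable with $\cB_1$.
\end{theorem}

By Lemma~\ref{lemma:criterion}, the theorem follows from the next proposition with $Z_1=Z_2=\emptyset$.

\begin{proposition}\label{prop:main}
For $i=1,2$ let $Z_i$ be thin with respect to $\cB_i=(B_i,\theta_i)$. Then there are
\begin{itemize}
\item a closed braid $C_2$ with respect to $\cB_1$ that is disjoint from $Z_1$, and
\item a closed braid $C_1$ with respect to $\cB_2$ that is disjoint from $Z_2$,
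\end{itemize}
such that one isotopy of $M$ takes $C_1$ to $B_1$ and $B_2$ to $C_2$, as oriented links.
\end{proposition}

\begin{proof}
The statement is unaffected if either pair $(\cB_i,Z_i)$ is moved by an isotopy, since the closed braid with respect to $\cB_i$ can be moved back together with it. Below, $Z_i$ always moves with $\cB_i$.

By the Reidemeister--Singer theorem there are $k_1,k_2\geq0$ such that the $k_1$-fold stabilization of $\Sigma(\cB_1)$ is isotopic to the $k_2$-fold stabilization of $\Sigma(\cB_2)$. Proposition~\ref{prop:stabilization} realizes these stabilizations by flat Heegaard surfaces $(\Sigma_i,\Delta_i)$ with $Z_i\cap\Sigma_i\subset\Delta_i$. After an isotopy of $\cB_2$ we may assume that $\Sigma_1=\Sigma_2$, and we call this surface $\Sigma$. We may further assume the conclusions of Proposition~\ref{prop:position}.

Let $\Lambda$ be the positive resolution of $B_1\cup B_2\subset\Sigma$.

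Apply Lemma~\ref{lemma:flat} to $\cB_1$ and the 1-manifold $B_2\subset\Sigma\setminus\Delta_1$. It shows that $B_2$ is a chain of arcs with respect to $\cB_1$, and that its positive push-off satisfies
\begin{equation}\label{eq:first}
B_1\cup B_2^+\simeq\Lambda.
\end{equation}
Apply the same lemma to $\cB_2$ and the 1-manifold $B_1\subset\Sigma\setminus\Delta_2$. It shows that $B_1$ is a chain of arcs with respect to $\cB_2$, and that
\begin{equation}\label{eq:second}
B_1^+\cup B_2\simeq\Lambda.
\end{equation}
Here $\simeq$ denotes isotopy of oriented links that respects the indices $1$ and $2$.

By Lemma~\ref{lemma:braid}, $B_2^+$ is isotopic in $M\setminus B_1$ to a closed braid $C_2$ with respect to $\cB_1$. Likewise $B_1^+$ is isotopic in $M\setminus B_2$ to a closed braid $C_1$ with respect to $\cB_2$. By (\ref{eq:first}) and (\ref{eq:second}),
\[ B_1\cup C_2\simeq\Lambda\simeq C_1\cup B_2. \]

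Finally, $B_2$ misses the compact set $Z_1$, because $B_2\subset\Sigma\setminus\Delta_1$ and $Z_1\cap\Sigma\subset\Delta_1$. The link $C_2$ can be taken in any neighborhood of $B_2$, so we may assume that it misses $Z_1$. In the same way $C_1$ misses $Z_2$.
\end{proof}

\begin{remark}
The marked disks play the part of the marked points in \cite{ik}. Suppose that $\cB_2$ has disk pages. Then $B_2$ bounds the disk $S_{1/2}$ in $\Sigma$, so on the unmarked surface it could be pulled off $B_1$ by removing bigons. This cannot be done while keeping $\Delta_2$ off $B_1$, unless $B_1$ is trivial. Indeed, if $B_1$ misses $B_2\cup\Delta_2$, then by (F1) each of its components lies on a disk page.
\end{remark}

\section{Open books of the 3-sphere}\label{sec:sphere}

Let $\cB$ be an open book of $S^3$. We call an unknot $O$ an \emph{axis} of $\cB$ if $O$ is the binding of an open book with disk pages that is exchangeable with $\cB$.

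\begin{definition}[P-fibered braid]
Let $g(u,t)$, where $u\in\C$ and $t\in\R/2\pi\Z$, be a smooth loop of monic complex polynomials in $u$ of degree $n$ with distinct roots. The $n$-braid traced by the roots is \emph{P-fibered} if $\arg g$ has no critical points on the complement of the roots in $\C\times\R/2\pi\Z$.
\end{definition}

We need one direction of the equivalences proved by Rampichini and Bode.

\begin{theorem}[\cite{ra,b2}]\label{theorem:bode}
Suppose that an open book of $S^3$ with binding $L$ has an axis. Then the following hold.
\begin{enumerate}
\item $L$ is the closure of a P-fibered braid.
\item After an isotopy, the open book is mutually braided, in the sense of Rudolph \cite{ru}, with an open book whose pages are disks.
\item There is a simple branched cover $S^3\to S^3$ such that $L$ is the preimage of one braid axis of the branch link and an unknot is the preimage of another.
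\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sphere}
Every open book of $S^3$ is braided. In particular, every fibered link in $S^3$ is the closure of a P-fibered braid.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{theorem:main} with $\cB_2$ an open book with disk pages, and then apply Theorem~\ref{theorem:bode}.
\end{proof}

Statements (2) and (3) of Theorem~\ref{theorem:bode} also hold for every fibered link. Statement (3) answers the question of Montesinos and Morton in the form studied in \cite{b2}. We do not claim that the branch link is trivial, or that its two axes induce the same orientation on it.

\begin{remark}
By Waldhausen's theorem \cite{wa}, every Heegaard surface of $S^3$ is a stabilization of the sphere. So in this case we may take $k_1=0$ in the proof of Proposition~\ref{prop:main}. The axis is then the positive push-off of a curve drawn on two pages of $\cB_1$. Each vertex contributes half a turn, so the number of strands is $\frac12\#(B_1\cap B_2)$.
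\end{remark}

A link is \emph{real algebraic} if it is the link at the origin of the zero set of a polynomial map $(\R^4,0)\to(\R^2,0)$ that has no critical points in a punctured neighborhood of the origin. Bode's construction \cite{b1,b2} now applies to all fibered links. We recall it for completeness.

\begin{corollary}\label{cor:algebraic}
Every fibered link in $S^3$ is the closure of a braid $\beta$ such that the closure of $\beta^2$ is real algebraic.
\end{corollary}

\begin{proof}
Let $g$ define a P-fibered $n$-braid $\beta$ whose closure is the given link. The P-fibered condition says that $\partial_t\arg g\neq0$ wherever $\partial_ug=0$. This condition is $C^1$-open in the coefficients, so we may assume that they are trigonometric polynomials. For $v=re^{it}$ and a large integer $k$ put
\[ f(u,v)=r^{2kn}\,g\bigl(u/r^{2k},\,2t\bigr). \]
This is a polynomial in $u$, $v$ and $\overline v$, and $f(u,0)=u^n$.

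The map $f$ is a submersion wherever $\partial_uf\neq0$. At any other point apart from the origin we have
\[ r>0, \qquad f\neq0, \qquad \partial_rf=\frac{2kn}{r}f, \qquad \partial_t\arg f\neq0, \]
so $f$ is a submersion there too. The zero set of $f$ is invariant under $(u,v)\mapsto(\lambda^{2k}u,\lambda v)$ for $\lambda>0$, and it meets $\{|v|=1\}$ in the closed braid $\beta^2$. Hence its link is the closure of $\beta^2$.
\end{proof}

\section{Quasi-right-veering axes}\label{sec:veering}

We recall the notions of \cite{hkm,ik}. Let $S$ be the page of an open book $\cB$. Write $M$ as the quotient of $S\times[0,1]$ in which $(p,1)$ is identified with $(\varphi(p),0)$, and in which $\{p\}\times[0,1]$ is collapsed for each $p\in\partial S$. Here $\varphi$ is the monodromy.

Let $P$ be a finite set of interior points of $S$, and let $*\in\partial S$. Consider properly embedded arcs in $S\setminus P$ that start at $*$, up to isotopy fixing the endpoints.
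\begin{itemize}
\item Write $\alpha\prec\beta$ if the arcs are not isotopic and, in minimal position, $\beta$ leaves $*$ to the right of $\alpha$.
\item Write $\alpha\ll\beta$ if there is a sequence $\alpha=\alpha_0\prec\dots\prec\alpha_k=\beta$ in which consecutive arcs have disjoint interiors.
\end{itemize}
The two relations agree when $P=\emptyset$ \cite[Lemma 5.2]{hkm}. The monodromy is \emph{right-veering} if, for every choice of $*$, no arc in $S$ satisfies $\varphi(\alpha)\prec\alpha$.

Let $L$ be a closed braid that meets $S\times\{t\}$ in $P_t\times\{t\}$, and put $P=P_0$. Choose an isotopy $h_t$ of $S$, fixed on $\partial S$, with $h_0=\mathrm{id}$ and $h_t(P)=P_t$. The mapping class $\varphi_L=\varphi\circ h_1$ of $(S,P)$ is, up to conjugation, the distinguished monodromy of \cite{ik}. The braid $L$ is \emph{quasi-right-veering} if, for every choice of $*$, no arc in $S\setminus P$ satisfies $\varphi_L(\alpha)\ll\alpha$.

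If $\varphi$ is right-veering, then every closed braid is quasi-right-veering \cite[Section 3.3]{ik}. If it is not, a closed braid can still be quasi-right-veering, because its strands can block every sequence of arcs. The next lemma shows that it is enough to avoid a thin set in order to prevent this.

\begin{lemma}\label{lemma:walls}
Suppose that the monodromy of $\cB$ is not right-veering. Then there is a thin set $Z$ such that no closed braid disjoint from $Z$ is quasi-right-veering.
\end{lemma}

\begin{proof}
Choose an arc $\alpha$ in $S$ with $\alpha_0:=\varphi(\alpha)\prec\alpha$. Let $\alpha_1$ be a parallel copy of $\alpha_0$ on its right side, which starts at $*$ and ends at a different, nearby point of $\partial S$. Then $\alpha_0\prec\alpha_1$.

We also have $\alpha_1\prec\alpha$ if the terminal point is moved little enough. To see this, lift the arcs to the universal cover of $S$ with a common initial point. The relation $\prec$ is the order of the terminal points along the boundary, and the lifts of $\alpha_0$ and $\alpha$ end at different points.

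Since $\prec$ and $\ll$ agree on $S$, we obtain arcs
\[ \varphi(\alpha)=\alpha_0\prec\alpha_1\prec\dots\prec\alpha_k=\alpha, \qquad k\geq2, \]
in which consecutive arcs have disjoint interiors. We choose the representative $\varphi$ so that $\varphi(\alpha_k)=\alpha_0$ holds for the actual arcs. Choose
\[ 0=t_0<t_1<\tfrac12<t_2<\dots<t_{k+1}=1, \]
and let $Z\subset M$ be the image of $\bigcup_{j=0}^k\alpha_j\times[t_j,t_{j+1}]$.

The set $Z\cap\Sigma(\cB)$ consists of $\alpha_0\times\{0\}$, $\alpha_1\times\{\frac12\}$ and finitely many points of the binding. The two arcs have different terminal points, so they meet only at $*$. Hence $Z$ is thin.

Let $L$ be a closed braid disjoint from $Z$. For $t\in[t_j,t_{j+1}]$ the arc $h_t^{-1}(\alpha_j)$ lies in $S\setminus P$, and its isotopy class $\widetilde\alpha_j$ does not depend on $t$. Taking $t=t_{j+1}$, we see that $\widetilde\alpha_j$ and $\widetilde\alpha_{j+1}$ have disjoint interiors and that the second leaves $*$ to the right of the first. They are not isotopic even in $S$, so $\widetilde\alpha_j\prec\widetilde\alpha_{j+1}$. Moreover
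\[ \varphi_L(\widetilde\alpha_k)=\varphi\circ h_1\bigl(h_1^{-1}(\alpha_k)\bigr)=\alpha_0=\widetilde\alpha_0. \]
Therefore $\varphi_L(\widetilde\alpha_k)\ll\widetilde\alpha_k$, and $L$ is not quasi-right-veering.
\end{proof}

\begin{theorem}\label{theorem:veering}
In Theorem~\ref{theorem:main} one can arrange the following for $\{i,j\}=\{1,2\}$. The binding of $\cB_j$ is a quasi-right-veering closed braid with respect to $\cB_i$ if and only if the monodromy of $\cB_i$ is right-veering.
\end{theorem}

\begin{proof}
If the monodromy of $\cB_i$ is right-veering, put $Z_i=\emptyset$. Otherwise let $Z_i$ be the set given by Lemma~\ref{lemma:walls}. The closed braids $C_1$ and $C_2$ of Proposition~\ref{prop:main} then have the stated property. In the exchangeable pair of Lemma~\ref{lemma:criterion}, the two bindings are $C_2$, viewed in $\cB_1$, and $h(C_1)$, viewed in $h(\cB_2)$.
\end{proof}

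Ito and Kawamuro prove that a closed braid fails to be quasi-right-veering if and only if its union with the binding has \emph{depth one} \cite[Section 5]{ik}. Depth one means that, for the supported contact structure, the least number of intersections of this transverse link with an overtwisted disk is one. Combining their result with Theorem~\ref{theorem:veering} gives the following.

\begin{corollary}
For an open book $\cB$ of $S^3$ with binding $B$ the following are equivalent.
\begin{enumerate}
\item The monodromy of $\cB$ is not right-veering.
\item Some axis of $\cB$ is not quasi-right-veering.
\item For some axis $O$ of $\cB$ the transverse link $B\cup O$ has depth one.
\end{enumerate}
\end{corollary}

\end{document}
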